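\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title[Semi-classical weights determine toric Sasakian metrics]{Semi-classical weights determine toric Sasakian and polarized K\"ahler metrics}
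\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact toric Sasakian manifold is determined up to isometry by its asymptotic equivariant spectrum, among all closed Riemannian manifolds with an isometric torus action. The metric need only be smooth, and there is no genericity hypothesis. It follows that every polarized toric K\"ahler manifold, metric included, is determined by the equivariant spectra of the Laplacians on high powers of its line bundle. For non-abelian groups, we show that the same data determine every invariant K\"ahler metric on a given polarized spherical variety, and more generally every metric whose scalar curvature is a function of the moment map. An example shows that, without the line bundle, the full semi-classical trace expansion does not even determine the moment polytope.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

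If a Riemannian manifold has enough symmetry, can its metric be recovered from the eigenvalues of the Laplacian and the action of the symmetry group on the eigenspaces? Toric K\"ahler geometry has been the main testing ground for this problem since Abreu \cite{a1} asked whether one can hear a Delzant polytope.

Dryden, Guillemin and Sena-Dias \cite{dgs1,dgs2} showed that the equivariant spectrum determines a generic moment polytope, up to translation and two choices. They also showed that the equivariant spectrum on a prequantum line bundle always determines the polytope. In \cite{dgs3} they introduced semi-classical weights and used them to recover a class of mirror symmetric metrics of revolution on $S^2$. Dryden, Macedo and Sena-Dias \cite{dms} enlarged this class, and Reis and Sena-Dias \cite{rs} recovered $U(n)$-invariant K\"ahler metrics on $\bbC P^n$. In these results on metrics, as in Zelditch's theorem on analytic surfaces of revolution \cite{z}, the unknown is a function of one variable. A general toric metric depends on a function of $n$ variables.

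Our goal is to recover this function, with no assumption on it, by using semi-classical weights on the prequantum circle bundle. The natural setting is that of Sasakian manifolds. We begin with the spectral data.

Let $G$ be a compact connected Lie group and let $\xi$ be a central element of its Lie algebra $\fg$. A \emph{Riemannian $G$-manifold} is a closed connected smooth Riemannian manifold $Y$ on which $G$ acts by isometries. We write $V_\theta$ for the vector field generated by $\theta\in\fg$, and we consider the $G$-modules
\[
E(\lambda,k)=\{f\in C^\infty(Y,\bbC):\ \Delta f=\lambda f,\ V_\xi f=ikf\},\qquad \lambda,k\in\bbR .
\]

\begin{defn}\label{defn:spec}
Two Riemannian $G$-manifolds $Y$ and $Y'$ have the same \emph{asymptotic equivariant spectrum} if there is $k_0>0$ such that $E(\lambda,k)\cong E'(\lambda,k)$ as $G$-modules for all $\lambda$ and all $|k|\geq k_0$.
\end{defn}

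When $G$ is a torus, this holds for every $\xi$ as soon as the two Laplacians are isospectral on all but finitely many weight spaces.

\begin{thm}\label{mainthm}
Let $Y^{2n+1}$, $n\geq1$, be a compact toric Sasakian manifold with torus $G=\bbT^{n+1}$ and Reeb field $V_\xi$. Any Riemannian $G$-manifold with the same asymptotic equivariant spectrum as $Y$ is equivariantly isometric to $Y$.
\end{thm}

The second manifold is not assumed to be Sasakian or contact, or to have the topology of $Y$. The Reeb field may be irregular.

Now let $L\to X$ be a Hermitian line bundle with a unitary connection, and let $\Delta_k=\nabla^*\nabla$ be the Laplacian on sections of $L^k$. If a group acts preserving these data, the \emph{equivariant spectrum} of $\Delta_k$ is the list of its eigenvalues together with the representations on its eigenspaces. A K\"ahler manifold $(X,\omega)$ is \emph{polarized} by $L$ if the curvature of $L$ is $-2i\omega$. Theorem \ref{mainthm}, applied to the unit circle bundle, gives the following.

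\begin{thm}\label{toric_thm}
Let $(X,L)$ be a polarized toric K\"ahler manifold, with the $\bbT^n$ action lifted to $L$. The equivariant spectra of the operators $\Delta_k$, for all sufficiently large $k$, determine $X$, its metric, and $L$ with its connection, up to equivariant isomorphism. They do so among all Riemannian $\bbT^n$-manifolds endowed with an equivariant Hermitian line bundle and an invariant unitary connection.
\end{thm}

Among polarized toric manifolds, the symplectic part of this statement is known: see \cite{dgs1}, and the theorem of Charles, Pelayo and V\~u Ng\d{o}c \cite{cpv} on quantum toric integrable systems. What is new is the metric, and the comparison with arbitrary manifolds.

Our third theorem allows non-abelian groups.

\begin{thm}\label{spherical_thm}
Let a compact connected Lie group $K$ act holomorphically on an ample line bundle $L$ over a compact connected complex manifold $X$. Let $\omega_0$ and $\omega_1$ be the K\"ahler forms of two $K$-invariant positively curved Hermitian metrics on $L$. Suppose that their operators $\Delta_k$ have the same equivariant spectrum for all sufficiently large $k$.

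If the scalar curvature of $\omega_0$ is constant on the fibers of its moment map, then $\omega_1=\sigma^*\omega_0$ for a $K$-equivariant biholomorphism $\sigma$ of $X$. In particular, this conclusion holds for all invariant metrics if $X$ is a spherical variety for $K^{\bbC}$.
\end{thm}

The main point is the following. The leading term of the semi-classical equivariant trace gives the integrals
\[
I(\theta)=\int_Y e^{-|V_\theta|^2}\,dV ,
\]
which are the invariants used in \cite{dgs3} to find the facets of the moment polytope. They record the values that $|V_\theta|$ takes, but not where it takes them. On a Sasakian manifold, however, $|V_\theta+sV_\xi|^2$ is a monic quadratic polynomial in $s$, centered at a multiple of the moment map. A Fourier transform in $s$ therefore gives the integral of $|V_\theta|^2$ over each hyperplane section of the moment polytope. This is equivalent to knowing the transverse scalar curvature as a function on the polytope. The convexity argument of Guan \cite{gu} and Donaldson \cite{do} for Abreu's equation then gives the metric. For Theorem \ref{spherical_thm} we replace that argument with one based on the convexity theorem of Berman and Berndtsson \cite{bb}.

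We emphasize that we use the Laplacian on functions on the circle bundle, and not only on its base. We do not settle whether the exact equivariant spectrum on functions on a toric K\"ahler manifold always determines the metric. We do show that semi-classical trace expansions cannot settle it: they can agree to all orders for manifolds with inequivalent polytopes.

In \S\ref{sec:background} we fix notation. Section \ref{sec:counting} extracts our invariants from the leading term of the trace, and \S\ref{sec:heat} shows that the Sasakian condition is itself spectrally determined. Theorems \ref{mainthm} and \ref{toric_thm} are proved in \S\ref{sec:inverse}, and Theorem \ref{spherical_thm} in \S\ref{sec:spherical}. The example is in \S\ref{sec:untwisted}.

\section{Unit Killing fields and circle bundles}\label{sec:background}

Let $(Y,g)$ be a Riemannian $G$-manifold with $|V_\xi|\equiv1$, and set $\eta=g(V_\xi,\cdot)$. The tensors $g-\eta\otimes\eta$ and $F=d\eta$ descend to the local quotients of $Y$ by the flow of $V_\xi$. The first is called the \emph{transverse metric}. We say that $Y$ is \emph{Sasakian}, with Reeb field $V_\xi$, if the transverse metric is K\"ahler with K\"ahler form $\omega=\frac12F$. See \cite{bg} for equivalent definitions. A Sasakian manifold of dimension $2n+1$ is \emph{toric} if $G=\bbT^{n+1}$ and the action is effective.

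Whether or not $Y$ is Sasakian, we define $\mu:Y\to\fg^*$ and functions $q_\theta$ by
\begin{equation}\label{eqn:mu}
\langle\mu,\theta\rangle=\tfrac12\eta(V_\theta),\qquad
q_\theta=|V_\theta|^2-4\langle\mu,\theta\rangle^2 .
\end{equation}
Thus $q_\theta$ is the squared length of $V_\theta$ in the transverse metric. Cartan's formula gives $\iota_{V_\theta}\omega=-d\langle\mu,\theta\rangle$, so $\mu$ is a moment map for $\omega$.

The basic example comes from a Riemannian $K$-manifold $X$ with an equivariant Hermitian line bundle $L$ and an invariant unitary connection. Let $Y\subset L^*$ be the unit circle bundle and let $\eta$ be its connection form. Give $Y$ the metric $\eta\otimes\eta+g_X$. Take $G=K\times S^1$, with $\xi$ the generator of $S^1$. Functions satisfying $V_\xi f=ikf$ are sections of $L^k$, and on them
\begin{equation}\label{eqn:KK}
\Delta_Y=\Delta_k+k^2 .
\end{equation}
Complex conjugation exchanges $k$ and $-k$. Hence the equivariant spectra of the $\Delta_k$, for large $k$, determine the asymptotic equivariant spectrum of $Y$. If $X$ is K\"ahler and polarized by $L$, then $Y$ is Sasakian.

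\section{Counting eigenfunctions of large weight}\label{sec:counting}

Let $Y$ be a Riemannian $G$-manifold of dimension $d$, and let $U(\theta)$ be the operator $f\mapsto f\circ\exp\theta$. The next lemma is a heat kernel form of the leading term of the trace formula in \cite{dgs3}, with $\sqrt t$ as the semi-classical parameter.

\begin{lemma}\label{lemma:trace}
For every $\theta\in\fg$,
\begin{equation}\label{eqn:trace}
\lim_{t\to0^+}(4\pi t)^{d/2}\tr\big(U(2\sqrt t\,\theta)e^{-t\Delta}\big)
=I(\theta):=\int_Ye^{-|V_\theta|^2}dV .
\end{equation}
If $V_\xi\not\equiv0$, then for any $k_0$ the limit is unchanged when the trace is restricted to the sum of the spaces $E(\lambda,k)$ with $|k|\geq k_0$.
\end{lemma}

\begin{proof}
The trace equals $\int_Yp_t(\exp(2\sqrt t\,\theta)y,y)\,dV(y)$, where $p_t$ is the heat kernel. Uniformly near the diagonal,
\[
(4\pi t)^{d/2}p_t(y',y)=b(y',y)e^{-\operatorname{dist}(y',y)^2/4t}+O(t),
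\]
where $b$ is smooth and $b(y,y)=1$. Also $\operatorname{dist}(\exp(2\sqrt t\,\theta)y,y)^2/4t$ tends uniformly to $|V_\theta(y)|^2$. This proves \eqref{eqn:trace}.

For the second statement it is enough to show that
\[
W(t):=\sum_{\lambda,\ |k|<k_0}e^{-t\lambda}\dim E(\lambda,k)=o(t^{-d/2}).
\]
Fix $N>0$. The identity $e^{-tN^2k^2}=\pi^{-1/2}\int_\bbR e^{-s^2}e^{2i\sqrt tNsk}ds$ gives
\[
W(t)\leq e^{tN^2k_0^2}\,\pi^{-1/2}\int_\bbR e^{-s^2}\tr\big(U(2\sqrt t\,Ns\xi)e^{-t\Delta}\big)\,ds .
\]
The trace in the integrand is bounded in absolute value by $\tr e^{-t\Delta}$. By dominated convergence,
\[
\limsup_{t\to0^+}(4\pi t)^{d/2}W(t)\leq\pi^{-1/2}\int_\bbR e^{-s^2}I(Ns\xi)\,ds
=\int_Y\frac{dV}{\sqrt{1+N^2|V_\xi|^2}} .
\]
A non-zero Killing field vanishes on a set of measure zero, so the right side tends to $0$ as $N\to\infty$.
\end{proof}

From now on, primes denote objects attached to a second manifold $Y'$.

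\begin{prop}\label{prop:radon}
Suppose that $Y$ and $Y'$ have the same asymptotic equivariant spectrum and that $|V_\xi|\equiv1$ on $Y$. Then $\dim Y'=\dim Y$ and $|V'_\xi|\equiv1$. Moreover $\mu_*dV=\mu'_*dV'$, and for every $\theta\in\fg$,
\begin{equation}\label{eqn:radon}
\int_Yq_\theta\,e^{i\langle\mu,\theta\rangle}dV=\int_{Y'}q'_\theta\,e^{i\langle\mu',\theta\rangle}dV' .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lemma:trace}, some $E(\lambda,k)$ with $|k|\geq k_0$ is non-zero. Hence $V'_\xi\not\equiv0$ and the whole lemma applies to $Y'$ as well. Taking $\theta=0$ shows that the dimensions agree, and it follows that $I=I'$. In particular $\int_{Y'}e^{-a|V'_\xi|^2}dV'=e^{-a}\vol(Y)$ for all $a\geq0$. Comparing Taylor coefficients up to second order at $a=0$ gives $\int(|V'_\xi|^2-1)^2dV'=0$.

Fix $\theta$ and put $m=\langle\mu,\theta\rangle$. For $r>0$ and $s\in\bbR$,
\[
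|V_{r\theta+s\xi}|^2=(s+2rm)^2+r^2q_\theta .
\]
Taking a Fourier transform in $s$, we get
\[
\int_\bbR e^{-is/2r}\,I(r\theta+s\xi)\,ds=\sqrt\pi\,e^{-1/(16r^2)}\int_Ye^{im}e^{-r^2q_\theta}dV .
\]
So the last integral is the same for $Y$ and $Y'$. It is an entire function of $r^2$. Its value at $0$ is the Fourier transform of $\mu_*dV$ at $\theta$, and its derivative at $0$ gives \eqref{eqn:radon}.
\end{proof}

\section{Asymptotic expansion of the deformed heat trace}\label{sec:heat}

We now show that the Sasakian condition can be heard. We use the first three heat invariants, in the manner of Tanno \cite{ta}, but we apply them to the whole family of metrics
\begin{equation}\label{eqn:gtau}
g_\tau=g+(\tau-1)\,\eta\otimes\eta,\qquad\tau>0 .
\end{equation}

\begin{prop}\label{prop:sasaki}
Suppose that $Y^{2n+1}$ is Sasakian with Reeb field $V_\xi$, and that $Y'$ has the same asymptotic equivariant spectrum. Then $Y'$ is Sasakian with Reeb field $V'_\xi$.
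\end{prop}

\begin{proof}
By Proposition \ref{prop:radon}, $Y'$ has dimension $d=2n+1$ and $V'_\xi$ has unit length. The formulas that follow hold on any such manifold.

The volume form of $g_\tau$ is $\sqrt\tau\,dV$, and its Laplacian is $\Delta-cV_\xi^2$, where $c=\tau^{-1}-1$. Its heat trace has an expansion \cite{gi}
\[
Z_c(t)=\sum_{\lambda,k}e^{-t(\lambda+ck^2)}\dim E(\lambda,k)\sim(4\pi t)^{-d/2}\sum_{j\geq0}a_j(c)t^j ,
\]
in which $a_0=\sqrt\tau\vol(Y)$ and
\begin{equation}\label{eqn:heat}
a_1=\frac{\sqrt\tau}{6}\int S^\tau dV,\qquad
a_2=\frac{\sqrt\tau}{360}\int\big(5(S^\tau)^2-2|\Ric^\tau|^2+2|R^\tau|^2\big)dV .
\end{equation}
Here $R^\tau$, $\Ric^\tau$ and $S^\tau$ are the Riemann, Ricci and scalar curvatures of $g_\tau$.

Let $R$, $\Ric$, $S$ and $\nabla$ refer to the transverse metric. We use an orthonormal frame in which the index $0$ corresponds to $V_\xi$, and we sum over repeated indices. Our sign convention is that $R_{1212}$ is a sectional curvature. Put $B_{ij}=F_{ik}F_{jk}$. O'Neill's formulas \cite[Ch.~9]{be} read
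\begin{gather*}
R^\tau_{ijkl}=R_{ijkl}-\frac\tau4\big(2F_{ij}F_{kl}+F_{ik}F_{jl}-F_{il}F_{jk}\big),\\
R^\tau_{0i0j}=\frac\tau4B_{ij},\qquad R^\tau_{ijk0}=\pm\frac{\sqrt\tau}2\nabla_kF_{ij}.
\end{gather*}
Contracting and using the first Bianchi identity, we obtain
\begin{equation}\label{eqn:norms}
\begin{aligned}
S^\tau&=S-\tfrac\tau4\tr B,\\
|\Ric^\tau|^2&=\big|\Ric-\tfrac\tau2B\big|^2+\tfrac\tau2|\operatorname{div}F|^2+\tfrac{\tau^2}{16}(\tr B)^2,\\
|R^\tau|^2&=|R|^2+\tau\big(|\nabla F|^2-\tfrac32R_{ijkl}F_{ij}F_{kl}\big)
+\tau^2\big(\tfrac38(\tr B)^2+\tfrac58\tr B^2\big).
\end{aligned}
\end{equation}
All norms are sums over all indices. In particular, for $j\leq2$ the coefficient $a_j$ is $\sqrt\tau$ times a polynomial in $\tau$.

\emph{Step 1: these polynomials are the same for $Y$ and $Y'$.}
Let $c$ run over the non-negative integers and let $\delta$ be the forward difference in $c$. Then
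\[
\delta^3Z_c(t)=\sum_{\lambda,k}e^{-t(\lambda+ck^2)}\big(e^{-tk^2}-1\big)^3\dim E(\lambda,k).
\]
The terms with $|k|<k_0$ contribute $O(t^{3-d/2})$, and the other terms agree for $Y$ and $Y'$. Thus $\delta^3(a_j-a'_j)=0$ for $j\leq2$, so the sequence $a_j(c)-a'_j(c)$ is a polynomial in $c$. It tends to $0$ as $c\to\infty$, so it vanishes. Our polynomials therefore agree at infinitely many values of $\tau$.

\emph{Step 2: $B'=4\,\mathrm{Id}$.}
From $a_0$ and $a_1$ we see that the volume, $\int S\,dV$ and $\int\tr B\,dV$ are the same for both manifolds. By \eqref{eqn:norms}, the coefficient of $\tau^2$ in the integrand of $a_2$ is
\[
Q(B)=\tfrac{15}{16}(\tr B)^2+\tfrac34\tr B^2 .
\]
This is a positive definite quadratic form on symmetric matrices. The function $Q(B-4\,\mathrm{Id})$ is a linear combination of $Q(B)$, $\tr B$ and $1$, so its integral is the same for both manifolds. On $Y$ it vanishes, because $F=2\omega$. Hence $B'=4\,\mathrm{Id}$. This says that the closed form $\omega'=\frac12F'$ makes the transverse metric of $Y'$ almost K\"ahler.

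\emph{Step 3: integrability.}
The fundamental form $\omega$ of an almost K\"ahler metric is closed, coclosed and of constant length. The Weitzenb\"ock formula for $2$-forms therefore gives the pointwise identity
\[
R_{ijkl}\omega_{ij}\omega_{kl}=2S+|\nabla\omega|^2 .
\]
Substitute this, together with $F=2\omega$ and $B=4\,\mathrm{Id}$, in \eqref{eqn:norms}. The coefficient of $\tau$ in the integrand of $a_2$ becomes
\[
-20nS+8S+2\big(4|\nabla\omega|^2-12S-6|\nabla\omega|^2\big)=-(20n+16)S-4|\nabla\omega|^2 .
\]
We already know that $\int S\,dV=\int S'\,dV'$. Hence $\int|\nabla\omega'|^2dV'=\int|\nabla\omega|^2dV=0$, and the transverse metric of $Y'$ is K\"ahler.
\end{proof}

\section{Inverse spectral results}\label{sec:inverse}

\subsection{Background on toric Sasakian manifolds}
We need the description of toric Sasakian metrics in action-angle coordinates. It is due to Martelli, Sparks and Yau \cite[\S2]{msy}, and rests on the classification completed by Lerman \cite{le}. See Abreu \cite{a2} for an exposition.

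\begin{thm}[\cite{le,msy,a2}]\label{thm:msy}
Let $(Y^{2n+1},g)$ be a compact toric Sasakian manifold with Reeb field $V_\xi$.
\begin{enumerate}
\item The set $P=\mu(Y)$ is an $n$-dimensional convex polytope in the hyperplane $\langle x,\xi\rangle=\frac12$. The pre-image $Y^\circ$ of its relative interior is the complement of finitely many closed submanifolds of codimension two.
\item Let $C$ be the cone over $P$. The Riemannian cone $(\bbR_+\times Y^\circ,\ dr^2+r^2g)$ is equivariantly isometric to $\interior C\times\bbT^{n+1}$ with the metric
\begin{equation}\label{eqn:cone}
\sum u_{ij}\,dx_i\,dx_j+\sum u^{ij}\,d\vartheta_i\,d\vartheta_j .
\end{equation}
Here $x=r^2\mu$, the matrix $(u_{ij})$ is the Hessian of a function $u$ on $\interior C$, and $(u^{ij})$ is its inverse.
\item The function $u$ differs from a function depending only on $C$ and $\xi$ by a function that is smooth, up to the boundary, on $C\setminus\{0\}$.
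\end{enumerate}
\end{thm}

\subsection{Laplace operators on toric Sasakian manifolds}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $Y'$ have the same asymptotic equivariant spectrum as $Y$. By Propositions \ref{prop:radon} and \ref{prop:sasaki}, it is a Sasakian manifold of dimension $2n+1$ with Reeb field $V'_\xi$.

The torus acts effectively on $Y$, so every weight occurs in $L^2(Y)$. Hence every weight $\alpha$ with $|\langle\alpha,\xi\rangle|\geq k_0$ occurs in $L^2(Y')$. These weights generate the weight lattice. So the action on $Y'$ is effective, and $Y'$ is toric.

By Proposition \ref{prop:radon}, $\mu_*dV$ and $\mu'_*dV'$ are the same measure $\nu$. Its support is the moment polytope, so $P=P'$ and $C=C'$. Also $\nu(\partial P)=0$ by Theorem \ref{thm:msy}(1).

Let $A=\hess u$ and $A'=\hess u'$. By \eqref{eqn:cone} we have $|V_\theta|^2=\theta^tA^{-1}(\mu)\theta$ on $Y^\circ$, and likewise on $Y'^\circ$. Using \eqref{eqn:mu}, we can rewrite \eqref{eqn:radon} as
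\[
\int_P\theta^t\big(A^{-1}-A'^{-1}\big)\theta\ e^{i\langle x,\theta\rangle}\,d\nu(x)=0
\qquad\text{for all }\theta\in\bbR^{n+1}.
\]
The matrices $A^{-1}$ and $A'^{-1}$ are bounded on $\interior P$. So Fourier inversion gives
\begin{equation}\label{eqn:weak}
\int_P\tr\Big(\big(A^{-1}-A'^{-1}\big)\hess\varphi\Big)\,d\nu=0
\qquad\text{for all }\varphi\in C_0^\infty(\bbR^{n+1}).
\end{equation}
By Theorem \ref{thm:msy}(3), we may choose $\varphi$ equal to $u'-u$ on a neighborhood of $P$ in $C$. Then $\hess\varphi=A'-A$ on $\interior P$, and \eqref{eqn:weak} becomes
\[
\int_P\sum_{j=0}^n\Big(\beta_j+\frac1{\beta_j}-2\Big)\,d\nu=0 ,
\]
where $\beta_0,\dots,\beta_n>0$ are the eigenvalues of $A^{-1}A'$. The integrand is continuous and non-negative on $\interior P$, and $\nu$ has full support. Thus every $\beta_j$ equals $1$, and $A=A'$ on $\interior P$.

The metrics of $Y^\circ$ and $Y'^\circ$ are the restrictions of \eqref{eqn:cone} to $\interior P\times\bbT^{n+1}$, so they are equivariantly isometric. Removing submanifolds of codimension two does not change distances. The isometry therefore extends to a distance-preserving equivariant bijection $Y\to Y'$, which is smooth by the Myers--Steenrod theorem.
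\end{proof}

\begin{proof}[Proof of Theorem \ref{toric_thm}]
The unit circle bundle $Y$ of $(X,L)$ is toric Sasakian. If $(X',L')$ has the same spectral data, then by \eqref{eqn:KK} its circle bundle $Y'$ has the same asymptotic equivariant spectrum. Theorem \ref{mainthm} gives a $(\bbT^n\times S^1)$-equivariant isometry $Y\to Y'$. It preserves $\eta$, so it is an isomorphism of circle bundles with connection, covering an equivariant isometry $X\to X'$.
\end{proof}

The same proof applies to polarized toric orbifolds whose circle bundles are smooth. This covers all toric K\"ahler metrics, suitably scaled, on weighted projective spaces.

\subsection{Irregular Reeb fields}
When the Reeb flow is dense in the torus, the result can be stated in terms of ordinary spectra.

\begin{cor}
Let $(Y,g)$ be a compact toric Sasakian manifold such that $\exp(\bbR\xi)$ is dense in $\bbT^{n+1}$. Let $(Y',g')$ be a closed connected Riemannian manifold with a unit Killing field $V'$. If the metrics $g_\tau$ and $g'_\tau$ defined by \eqref{eqn:gtau} are isospectral for all $\tau$ in some open interval, then $(Y,g)$ and $(Y',g')$ are isometric.
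\end{cor}

\begin{proof}
The function $\sum e^{-t\lambda-sk^2}\dim E(\lambda,k)$ is analytic on $\{t>0,\ s>-t\}$. It agrees for $Y$ and $Y'$ on an open set, hence everywhere. By uniqueness of the Laplace transform and the symmetry $k\mapsto-k$, we get $\dim E(\lambda,k)=\dim E'(\lambda,k)$ for all $\lambda$ and $k$.

Let $T'$ be the closure of the flow of $V'$ in the isometry group of $Y'$. It is a torus acting effectively. Evaluation on $V'$ identifies its weight lattice with the set of those $k$ that occur in $L^2(Y')$. The same is true of $\bbT^{n+1}$, $\xi$ and $Y$. So there is an isomorphism $\bbT^{n+1}\to T'$ taking $\xi$ to $V'$, under which the equivariant spectra agree. Now apply Theorem \ref{mainthm}.
\end{proof}

\section{Spherical varieties}\label{sec:spherical}

Let $K$, $X$ and $L$ be as in Theorem \ref{spherical_thm}, and let $n=\dim_\bbC X$. We use the conventions $\omega=g(J\cdot,\cdot)$ and $d^c\phi=-d\phi\circ J$.

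Fix an invariant positively curved Hermitian metric on $L$. Let $\omega$ be its K\"ahler form and let $\mu:X\to\fk^*$ be the moment map defined by \eqref{eqn:mu}. The other such metrics are parametrized by the convex set
\[
\cH=\{\phi\in C^\infty(X,\bbR)^K:\ \omega_\phi:=\omega+dd^c\phi>0\}.
\]
The connection form changes by $2d^c\phi$, so the moment map of $\omega_\phi$ is given by
\begin{equation}\label{eqn:muphi}
\langle\mu_\phi,\theta\rangle=\langle\mu,\theta\rangle+Z_\theta\phi,\qquad Z_\theta:=-JV_\theta .
\end{equation}
For each $\phi$, the holomorphic vector field $Z_\theta$ is the $\omega_\phi$-gradient of $\langle\mu_\phi,\theta\rangle$. We write $S_\phi$ and $dV_\phi$ for the scalar curvature and volume form of $\omega_\phi$. For potentials $\phi_0$ and $\phi_1$ we shorten the subscripts to $0$ and $1$.

\subsection{The scalar curvature as a spectral invariant}
For a function $v$, let $\cD v=\frac12\big(\nabla^2v-\nabla^2v(J\cdot,J\cdot)\big)$ be the $J$-anti-invariant part of its Hessian. The Lichnerowicz operator $\bbL=2\cD^*\cD$ is elliptic and self-adjoint. Its kernel consists of the real functions with holomorphic gradient. The derivative of the scalar curvature in the direction $v$ is $-\bbL v+\langle dS,dv\rangle$; see \cite[Ch.~4]{sz}, where the normalization differs.

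\begin{lemma}\label{lemma:moser}
Let $\phi\in\cH$ and let $v$ be a smooth invariant function. Give a subscript $\epsilon$ to the objects defined by $\phi+\epsilon v$. There is a smooth family of equivariant diffeomorphisms $\Psi_\epsilon$, with $\Psi_0=\mathrm{id}$, such that $\Psi_\epsilon^*\omega_\epsilon=\omega_\phi$, $\mu_\epsilon\circ\Psi_\epsilon=\mu_\phi$, and
\[
\frac{d}{d\epsilon}\Big|_{0}S_\epsilon\circ\Psi_\epsilon=-\bbL v,\qquad
\frac{d}{d\epsilon}\Big|_{0}|V_\theta|^2_\epsilon\circ\Psi_\epsilon=2\,\cD v(Z_\theta,Z_\theta).
\]
\end{lemma}

\begin{proof}
Let $\Psi_\epsilon$ be generated by $-\nabla^\epsilon v$. The first identity follows from $\mathcal L_{\nabla^\epsilon v}\omega_\epsilon=dd^cv$, the second from \eqref{eqn:muphi}, and the third from the formula just quoted.

For the fourth, put $V=V_\theta$. The derivative of $|V|^2_\epsilon$ is $\nabla^2v(V,V)+\nabla^2v(JV,JV)$. Since $V$ is Killing and $Vv=0$,
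\[
\langle\nabla v,\nabla|V|^2\rangle=-2\langle\nabla_VV,\nabla v\rangle=2\nabla^2v(V,V).
\]
Subtracting gives the result.
\end{proof}

In particular, the measure $(\mu_\phi)_*dV_\phi$ and its support $\mu_\phi(X)$ do not depend on $\phi$. The next lemma is a form of the invariance of the total weighted scalar curvature \cite{la1}.

\begin{lemma}\label{lemma:futaki}
For each $\theta\in\fk$, the integral $\int_X\big(S_\phi-|V_\theta|_\phi^2\big)e^{i\langle\mu_\phi,\theta\rangle}dV_\phi$ is independent of $\phi\in\cH$.
\end{lemma}

\begin{proof}
Put $m=\langle\mu_\phi,\theta\rangle$. By Lemma \ref{lemma:moser}, the derivative of the integral in the direction $v$ is
\[
-\int_X\big(\bbL v+2\,\cD v(Z_\theta,Z_\theta)\big)e^{im}\,dV_\phi .
\]
Now $\nabla^2e^{im}=e^{im}(i\nabla^2m-dm\otimes dm)$, and $\nabla^2m$ is $J$-invariant. Hence
\[
\int_Xe^{im}\,\bbL v\,dV_\phi=2\int_X\langle\nabla^2e^{im},\cD v\rangle\,dV_\phi
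=-2\int_Xe^{im}\,\cD v(Z_\theta,Z_\theta)\,dV_\phi ,
\]
and the derivative vanishes.
\end{proof}

\begin{prop}\label{prop:scal}
Under the hypotheses of Theorem \ref{spherical_thm}, there is a continuous function $f$ on $\mu(X)$ such that $S_0=f\circ\mu_0$ and $S_1=f\circ\mu_1$.
\end{prop}

\begin{proof}
Since $X$ is compact and $S_0$ is constant on the fibers of $\mu_0$, we have $S_0=f\circ\mu_0$ with $f$ continuous.

Apply Proposition \ref{prop:radon} to the two circle bundles. There $q_\theta$ is the squared length of $V_\theta$ on $X$. So \eqref{eqn:radon} and Lemma \ref{lemma:futaki} show that the measures $(\mu_j)_*(S_j\,dV_j)$, $j=0,1$, have the same Fourier transform. They are therefore equal.

Next fix one large $k$. Up to a universal positive factor, the third heat invariant of $\Delta_k$ is
\[
\int_X\big(5S^2-2|\Ric|^2+2|R|^2\big)dV+c_nk^2\vol(X),
\]
where $c_n$ depends only on $n$ \cite{gi}. By Apte's formulas \cite[Ch.~2]{be}, the integrals of $2|\Ric|^2-S^2$ and of $|R|^2-S^2$ depend only on $X$ and the K\"ahler class. So this heat invariant is $6\int S^2dV$ plus a constant, and $\int S_0^2\,dV_0=\int S_1^2\,dV_1$.

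Expanding the square term by term, we conclude that
\[
\int_X(S_1-f\circ\mu_1)^2\,dV_1=\int_X(S_0-f\circ\mu_0)^2\,dV_0=0 .\qedhere
\]
\end{proof}

\subsection{Background on geodesics}
We regard a path $(\phi_t)_{0\leq t\leq1}$ of functions on $X$ as a function on $X\times\{t+is:0\leq t\leq1\}$ that is independent of $s$. We call it a \emph{geodesic} if this function is $C^1$, and the current $\omega+dd^c\phi$ on the product is positive with vanishing $(n+1)$st power. We use three known facts about geodesics whose endpoints are smooth K\"ahler potentials.

\begin{itemize}
\item[(G1)] Any two such potentials are joined by a unique geodesic, and it is convex in $t$. The uniform distance between two geodesics is at most the larger of the uniform distances between their endpoints (Chen \cite{ch}; see also \cite{bl}).
\item[(G2)] We have $(\dot\phi_0)_*dV_0=(\dot\phi_1)_*dV_1$. Moreover $\int\dot\phi_0\,dV_0=\mathcal E(\phi_1)-\mathcal E(\phi_0)$, where $\mathcal E$ is the functional with differential $v\mapsto\int v\,dV_\phi$ (Berndtsson \cite[\S2.2]{bo}).
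\item[(G3)] Let $\bar S$ be the mean scalar curvature, and let $\mathcal M$ be the Mabuchi functional, whose differential is $v\mapsto\int(\bar S-S_\phi)v\,dV_\phi$. Then
\[
\mathcal M(\phi_1)-\mathcal M(\phi_0)\geq\int_X(\bar S-S_0)\dot\phi_0\,dV_0
\]
(Berman and Berndtsson \cite[Theorem 1.1 and Lemma 3.5]{bb}).
\end{itemize}

By uniqueness, a geodesic with endpoints in $\cH$ is $K$-invariant. Adding (G3) to the same inequality for the reversed geodesic, and using (G2), we get
\begin{equation}\label{eqn:monotone}
\int_XS_0\,\dot\phi_0\,dV_0\geq\int_XS_1\,\dot\phi_1\,dV_1 .
\end{equation}
We also need an equivariant version of (G2).

\begin{lemma}\label{lemma:law}
For a geodesic with endpoints in $\cH$, the measures $(\dot\phi_0,\mu_0)_*dV_0$ and $(\dot\phi_1,\mu_1)_*dV_1$ on $\bbR\times\fk^*$ are equal.
\end{lemma}

\begin{proof}
Fix $\theta\in\fk$. Let $\sigma_t$ be the flow of $Z_\theta$, and put $\chi_t=\int_0^t\langle\mu,\theta\rangle\circ\sigma_a\,da$. Then $\sigma_t^*\omega=\omega+dd^c\chi_t$ on $X$. The map
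\[
\Sigma(x,t+is)=\big(\exp(s\theta)\,\sigma_t(x),\ t+is\big)
\]
is a biholomorphism of the product, because $JZ_\theta=V_\theta$. On the product we have $\Sigma^*\omega=\omega+dd^c\chi$, since both sides equal
\[
\sigma_t^*\omega+dt\wedge d_X^c\dot\chi_t+d_X\dot\chi_t\wedge ds+\ddot\chi_t\,dt\wedge ds .
\]
Set $\psi_t=\chi_t+\phi_t\circ\sigma_t$. Since $\phi_t$ is invariant, $\omega+dd^c\psi=\Sigma^*(\omega+dd^c\phi)$. Thus $\psi_t$ is a geodesic. For $j=0,1$ we have $\omega_{\psi_j}=\sigma_j^*\omega_j$, and \eqref{eqn:muphi} gives
\[
\dot\psi_j=\big(\dot\phi_j+\langle\mu_j,\theta\rangle\big)\circ\sigma_j .
\]
By (G2), the distribution of $\dot\phi_j+\langle\mu_j,\theta\rangle$ under $dV_j$ is the same for $j=0$ and $j=1$. So the Fourier transforms of our two measures agree at all points $(a,a\theta)$ with $a\in\bbR$ and $\theta\in\fk$. These points are dense in $\bbR\times\fk$.
\end{proof}

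\subsection{A uniqueness theorem}
For constant $f$, the following is the uniqueness theorem for metrics of constant scalar curvature \cite{bb}, in equivariant form. For tori it is closely related to Lahdili's uniqueness theorem for weighted extremal metrics \cite{la2}. We need it for non-abelian $K$ and for $f$ that is only continuous. Like the proof in \cite{bb}, ours combines convexity with the linearized equation. The two devices we use for this are Minty's trick for monotone operators and Hersch's center of mass argument.

\begin{thm}\label{thm:unique}
Let $\phi_0,\phi_1\in\cH$. Suppose that $S_0=f\circ\mu_0$ and $S_1=f\circ\mu_1$ for a continuous function $f$ on $\mu(X)$. Then $\omega_1=\sigma^*\omega_0$ for a $K$-equivariant biholomorphism $\sigma$ of $X$.
\end{thm}

\begin{proof}
Let $\bbL$ be the Lichnerowicz operator of $\omega_0$. Let $\fp$ be the finite-dimensional space of invariant functions in its kernel.

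\emph{Step 1: the geodesic from $\phi_0$ to $\phi_1$ satisfies $\dot\phi_0\in\fp$.}
Let $v$ be a smooth invariant function, and let $\phi^\epsilon_t$ be the geodesic from $\phi_0+\epsilon v$ to $\phi_1$. As in Lemma \ref{lemma:moser}, a subscript $\epsilon$ refers to $\phi_0+\epsilon v$. By \eqref{eqn:monotone} and Lemma \ref{lemma:law},
\[
\int S_\epsilon\,\dot\phi^\epsilon_0\,dV_\epsilon\ \geq\ \int(f\circ\mu_1)\,\dot\phi^\epsilon_1\,dV_1
=\int(f\circ\mu_\epsilon)\,\dot\phi^\epsilon_0\,dV_\epsilon .
\]
Lemma \ref{lemma:moser} gives $f\circ\mu_\epsilon\circ\Psi_\epsilon=S_0$. It follows that $S_\epsilon-f\circ\mu_\epsilon=-\epsilon\,\bbL v+O(\epsilon^2)$ uniformly on $X$. Hence
\begin{equation}\label{eqn:minty}
\int_X\big(-\epsilon\,\bbL v+O(\epsilon^2)\big)\,\dot\phi^\epsilon_0\,dV_\epsilon\geq0 .
\end{equation}

We claim that $\dot\phi^\epsilon_0\to\dot\phi_0$ in $L^1$ as $\epsilon\to0$. By (G1), for $0<t\leq1$,
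\[
\dot\phi^\epsilon_0\leq\frac{\phi^\epsilon_t-\phi^\epsilon_0}{t}\leq\frac{\phi_t-\phi_0}{t}+\frac{2|\epsilon|\sup|v|}{t}.
\]
Taking $t=|\epsilon|^{1/2}$, we see that the positive part of $\dot\phi^\epsilon_0-\dot\phi_0$ tends uniformly to $0$. By (G2), $\int(\dot\phi^\epsilon_0-\dot\phi_0)\,dV_\epsilon\to0$. These two facts prove the claim.

Divide \eqref{eqn:minty} by $|\epsilon|$ and let $\epsilon\to0$ from each side. We get $\int\dot\phi_0\,\bbL v\,dV_0=0$. Since $\dot\phi_0$ is invariant, averaging over $K$ shows that this holds for every smooth $v$. By elliptic regularity, $\dot\phi_0\in\fp$.

\emph{Step 2: after moving $\omega_1$ by an equivariant biholomorphism, we may assume that}
\begin{equation}\label{eqn:center}
\int_Xw\,dV_1=\int_Xw\,dV_0\qquad\text{for all }w\in\fp .
\end{equation}
Let $\fp_0\subset\fp$ consist of the functions with mean zero for $dV_0$, and fix an inner product on it. If $\fp_0=0$ there is nothing to do. For $w\in\fp_0$, let $\sigma^w_t$ be the gradient flow of $w$ with respect to $\omega_0$. It consists of equivariant biholomorphisms, and $\sigma_1^{tw}=\sigma_t^w$. Define a continuous map $\Gamma:\fp_0\to\fp_0$ by
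\[
\langle\Gamma(w),w'\rangle=\int_Xw'\circ\sigma_1^w\,dV_1 .
\]

Let $w$ be a unit vector. It is the Hamiltonian of a Killing field. So it is a Morse--Bott function whose only local maximum value is $\max w$ \cite{at}, and $w\circ\sigma_t^w$ increases to $\max w>0$ almost everywhere as $t\to\infty$. Hence $\langle\Gamma(tw),w\rangle$ is non-decreasing in $t$ and is eventually positive. The unit sphere is compact, so one value of $t$ works for all unit vectors $w$. By Brouwer's theorem, $\Gamma(w)=0$ for some $w\in\fp_0$.

Put $\sigma=\sigma_1^w$. The form $(\sigma^{-1})^*\omega_1$ is invariant and cohomologous to $\omega$, so it equals $\omega_\phi$ for some $\phi\in\cH$. The maps $\mu_\phi$ and $\mu_1\circ\sigma^{-1}$ are moment maps for this form with the same mean, so they are equal. Thus $S_\phi=f\circ\mu_\phi$. Replacing $\phi_1$ by $\phi$ gives \eqref{eqn:center}.

\emph{Step 3: conclusion.}
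Apply Step 1 to the normalized pair. By \eqref{eqn:center} and (G2),
\[
\int\dot\phi_0\,dV_1=\int\dot\phi_0\,dV_0=\int\dot\phi_1\,dV_1 .
\]
Put $\psi=\phi_1-\phi_0$. Convexity in $t$ gives $\dot\phi_0\leq\psi\leq\dot\phi_1$ pointwise, so these three functions are equal. Therefore
\[
0=\int_X\psi\,(\omega_0^n-\omega_1^n)=\sum_{j=0}^{n-1}\int_Xd\psi\wedge d^c\psi\wedge\omega_0^j\wedge\omega_1^{n-1-j}.
\]
Each term on the right is non-negative and vanishes only if $\psi$ is constant. Hence $\omega_1=\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spherical_thm}]
The first assertion follows from Proposition \ref{prop:scal} and Theorem \ref{thm:unique}. Suppose that $X$ is spherical, meaning that a Borel subgroup of $K^\bbC$ has an open orbit. Then the $K$ action is multiplicity free: each fiber of the moment map lies in a single $K$-orbit \cite{br,hw}. By Lemma \ref{lemma:moser}, this property does not depend on $\phi\in\cH$. The invariant function $S_0$ is therefore constant on the fibers of $\mu_0$.
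\end{proof}

\section{The untwisted Laplacian}\label{sec:untwisted}

We end by showing that the line bundle cannot be dropped from an argument based on semi-classical trace expansions.

\begin{prop}\label{prop:example}
There are compact toric K\"ahler surfaces $X_1$ and $X_2$, whose polygons are inequivalent under $GL(2,\bbZ)$ and translations, such that for every $\rho\in C_0^\infty(\bbR)$,
\[
\tr\big(U(\theta)\rho(h^2\Delta_{X_1})\big)-\tr\big(U(\theta)\rho(h^2\Delta_{X_2})\big)=O(h^\infty)
\]
uniformly in $\theta$.
\end{prop}

Integrating against the character of weight $\alpha/h$, we see that the spectral measures of \cite{dgs3} have the same complete expansion for $X_1$ and $X_2$.

\begin{proof}
Let $X$ be the toric surface of the hexagon $|x_1|,|x_2|,|x_1+x_2|\leq1$, with its Guillemin metric. Label the vertices cyclically by $v_1,\dots,v_6$, so that $v_5=-v_2$. The symplectic potential is even, so $(x,\vartheta)\mapsto(-x,\vartheta)$ defines an equivariant antiholomorphic isometry $\kappa$ of $X$.

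Blow up $X$ at the fixed point $v_1$. Adding a small invariant form supported near the exceptional curve gives an invariant K\"ahler metric that agrees with the old one outside a small ball. Do the same at $v_2$, and transport the construction at $v_2$ to $v_5$ by $\kappa$. Let $X_1$ be the blow-up at $v_1$ and $v_2$, and let $X_2$ be the blow-up at $v_1$ and $v_5$.

The six invariant curves of $X$ have self-intersection $-1$. The vertices $v_1$ and $v_2$ are adjacent, while $v_1$ and $v_5$ are not. So $X_1$ has an invariant curve of self-intersection $-3$ and $X_2$ has none. The polygons are therefore inequivalent.

Write $\rho(h^2\Delta)$ as a superposition of the operators $\cos(s\sqrt\Delta)$. For any $\delta>0$, cutting off smoothly to $|s|<\delta$ changes it by $O(h^\infty)$ in trace norm. By finite propagation speed, the kernel of the resulting operator at $(\exp(\theta)y,y)$ depends only on the $\delta$-neighborhood of the orbit of $y$, with its metric and torus action. For small $\delta$, each trace is thus the trace on $X$ plus one local correction for each blow-up, modulo $O(h^\infty)$. The isometry $\kappa$ identifies the corrections at $v_2$ and $v_5$.
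\end{proof}

These polygons have parallel sides, so the example is consistent with the generic results of \cite{dgs2,dgs3}. It concerns expansions only: we do not claim that $X_1$ and $X_2$ have the same exact equivariant spectrum.

\end{document}
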